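\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Lagrangian intersections and broken geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Gong's theorem that the degenerate homological Arnol'd conjecture holds for $\R P^n\subset\C P^n$, for the diagonal of $\C P^n$, for $\mathbb HP^n\subset Gr(2,2n+2)$ and for the sphere in the complex quadric. The proof uses classical critical point theory in finite dimensions and no holomorphic curves. The same method shows that the Clifford torus meets each of its Hamiltonian images at least twice.
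\end{abstract}

\maketitle

\section{Introduction}

How often must a closed Lagrangian submanifold $L$ of a symplectic manifold $(M,\omega)$ meet its image under a Hamiltonian diffeomorphism $\varphi$? When no transversality is assumed, the homological form of Arnol'd's conjecture proposes as a lower bound the cup-length over a field $\mathbb F$,
\[
cl(L)=\max\{k+1:\ \alpha_1\cup\dots\cup\alpha_k\ne0\ \text{ for some }\alpha_i\in H^{>0}(L;\mathbb F)\}.
\]
Floer \cite{Fl} and Hofer \cite{Ho} established this bound when $\omega$ vanishes on $\pi_2(M,L)$. It also holds for rational $L$ when $\varphi$ has small spectral norm \cite{AAC}. For non-displaceable monotone Lagrangians it is Conjecture~2 of \cite{Go1}, which is now known to fail for the Clifford tori of $S^2\times S^2$ and $\C P^2$ \cite{Go2}. The main theorem of Gong's paper \cite{Go1} confirms the conjecture for four families. Our purpose is to give a simple proof of it.

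\begin{thm}[{\cite[Theorem 1]{Go1}}]\label{thm:main}
Let $(M,L)$ be one of the pairs
\[
\begin{array}{ll}
{\rm(a)}\ (\C P^n,\ \R P^n), & {\rm(b)}\ (\C P^n\times(\C P^n)^-,\ \Delta_{\C P^n}),\\[2pt]
{\rm(c)}\ (Gr(2,2n+2),\ \mathbb HP^n),\qquad & {\rm(d)}\ (Q^n,\ S^n),
\end{array}
\]
and let $\varphi$ be any Hamiltonian diffeomorphism of $M$. Then $L\cap\varphi(L)$ has at least $n+1$ points in cases {\rm(a)--(c)} and at least $2$ points in case {\rm(d)}. In particular $\sharp(L\cap\varphi(L))\ge cl(L)$ over every field.
\end{thm}

Case (a) is due to Givental \cite{Gi1} and Chang--Jiang \cite{CJ}, and case (b) to Fortune and Weinstein \cite{FW,Fo}. For (c) and (d), the only earlier proof we know is that of \cite{Go1}. It develops a Ljusternik--Schnirelman inequality for Floer-theoretic spectral invariants and combines it with the spectral norm bounds of Kislev and Shelukhin \cite{KS}. We use neither ingredient.

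One further argument, which is not needed for Theorem~\ref{thm:main}, gives Gong's second theorem.

\begin{thm}[{\cite[Theorem 2]{Go1}}]\label{thm:clif}
The Clifford torus $\{[w]:|w_0|=\dots=|w_n|\}\subset\C P^n$ meets its image under any Hamiltonian diffeomorphism in at least two points.
\end{thm}

\subsection{Notations and conventions}
The manifolds carry their standard symplectic forms, whose scale plays no role. In (d) we take $n\ge2$, since $(Q^1,S^1)=(\C P^1,\R P^1)$. Homology has coefficients in $\Z_2$. We write $z=x+iy\in\C^N$ and put
\[
\lambda=\tfrac12(y\cdot dx-x\cdot dy),\qquad g_rz=e^{-ir}z,\qquad I=(\pi/4,\pi/2).
\]
The generator $R$ of $g_r$ satisfies $\lambda(R)=|z|^2/2$. Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=-dH$. Let $\varphi_t$ be an isotopy from the identity to $\varphi$, generated by $H_t$. We may assume that
\[
m=\sharp(L\cap\varphi(L))=\sharp(L\cap\varphi^{-1}(L))
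\]
is finite.

\subsection{Main ideas}
We lift $\varphi$ to a subset of $\C^N$, cut the lift into $k$ small steps, and follow each step by the rotation $g_r$. The resulting broken trajectories carry a function $\rho$ whose critical values are angles $r$. Each intersection point produces at most one arithmetic progression of critical values. For large $k$, the function $\rho$ is $C^0$-close to the explicit function belonging to $\varphi=\id$. Comparing the two on a fixed interval of values gives the bound.

In cases (a) and (b) this is a version of the classical proof. The homogeneous lift and the count of eigenvalues go back to \cite{FW,Fo,CJ}, and the broken trajectories to Chaperon \cite{Cha}. Homogeneous generating functions were used by Givental \cite{Gi1} and Th\'eret \cite{Th}, and Allais \cite{Al1} treats the rotation angle as a function, as we do. What we add is that $\mathbb HP^n$ is also the reduction of a linear Lagrangian, so that the same count covers (c). Reduction was applied to the transverse problem by Frauenfelder \cite{Fr}.

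For (d) we regard $Q^n$ as the space of oriented great circles of $S^{n+1}$ and work with broken geodesics \cite[\S16]{Mi}. The count by local homology follows the pattern of Gromoll and Meyer \cite{GM2}; see \cite{Al2} for a related use of path spaces. In Theorem~\ref{thm:clif}, the idea of rotating by a whole torus comes from \cite{Gi2}. Non-displaceability of the Clifford torus was proved without Floer theory by Tamarkin \cite{Ta}.

\subsection{Organization of the paper}
Section~\ref{sec:pre} lists the textbook facts we need and constructs the lifts. Section~\ref{sec:gf} introduces the generating functions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:clif} in Section~\ref{sec:clif}.

\section{Preliminaries}\label{sec:pre}

\subsection{Critical point theory}
Let $X$ be a closed manifold and $f:X\to\R$ a continuous function which is $C^1$ on $f^{-1}(I)$. Let $a<b$ lie in $I$. Write $X_c=\{f\le c\}$, and let $K_c$ be the set of critical points at level $c$. The critical groups of an isolated critical point $\xi\in K_c$ are $C_q(\xi)=H_q(X_c,X_c\setminus\{\xi\})$.

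The genus $\gamma(A)$ of a symmetric subset $A$ of a sphere is the least $s$ for which there is an odd continuous map $A\to\R^s\setminus\{0\}$. It is monotone under odd maps, and $\gamma(S^{s-1})=s$. We use the following classical facts.

\begin{enumerate}
\item[(LS)] If $X$ is a sphere and $f$ is even, with finitely many critical values in $[a,b]$, then
\[
\gamma(X_b)-\gamma(X_a)\le\sum_{c\in[a,b]}\gamma(K_c).
\]
See \cite[\S\S7--8]{Ra}.
\item[(M)] Let $f$ be $C^2$ on $f^{-1}(I)$ and let $a,b$ be regular values. If $f^{-1}[a,b]$ contains finitely many critical points and $H_q(X_b,X_a)\ne0$, then one of them has $C_q\neq0$. If instead the critical set in $f^{-1}[a,b]$ is one connected nondegenerate critical manifold $Z$ of index $\mu$, then $H_q(X_b,X_a)\cong H_{q-\mu}(Z)$. See \cite[Chapter I]{Ch} and \cite{Bo}.
\item[(GM)] Let $f$ be smooth near an isolated critical point of index $\mu$ and nullity $\nu$. Then either $C_q\ne0$ for just one $q$, or $C_q=0$ unless $\mu<q<\mu+\nu$. See \cite{GM1} and \cite[Corollary 8.4]{MW}. So if $\nu\le n$, where $n\ge1$, any two degrees with $C_q\ne0$ differ by less than $n$.
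\end{enumerate}

\subsection{The four pairs and their lifts}\label{sec:lift}
In cases (a)--(c), $M$ is a symplectic reduction $\pr:\Sigma\to\Sigma/G=M$. Here $G\subset U(N)$ contains the scalars and $\Sigma\subset\C^N$ is a level set of its moment map. The Lagrangian $L$ is the image of $\Lambda=W\cap\Sigma$ for a Lagrangian subspace $W$. The data are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
 & \C^N & G & \Sigma & W & G_0 & \kappa\\ \hline
{\rm(a)} & \C^{n+1} & U(1) & |w|=1 & \R^{n+1} & \{\pm1\} & 1\\
{\rm(b)} & (\C^{n+1})^2 & U(1)^2 & |w_1|=|w_2|=1 & \{(w,\bar w)\} & \{(\mu,\bar\mu)\} & 2\\
{\rm(c)} & (\C^{2n+2})^2 & U(2) & \text{orthonormal pairs} & \{(w,\mathbf jw)\} & SU(2) & 4
\end{array}
\]
In (b), $\pr(w_1,w_2)=([w_1],[\bar w_2])$. In (c), $\pr$ takes a pair to its span, $\mathbf j$ is the antiunitary map with $\mathbf j^2=-1$ that identifies $\C^{2n+2}$ with $\mathbb H^{n+1}$, and $L$ is the set of $\mathbf j$-invariant planes.

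In each case $N=\kappa(n+1)$, the set $\Lambda$ is a round sphere in $W$, and $\pr:\Lambda\to L$ is the Hopf fibration. Its fibres are great $(\kappa-1)$-spheres. They are the orbits of the subgroup $G_0\subset G$, which preserves $W$.

Extend $H_t\circ\pr$ smoothly to the sphere containing $\Sigma$, average over $G$, and extend to $\C^N\setminus\{0\}$ homogeneously of degree $2$. The Hamiltonian flow $\Phi_t$ of this function commutes with $G$ and with dilations. Hence it preserves $\lambda$, $|z|$ and $\Sigma$, and on $\Sigma$ it covers $\varphi_t$. We put $\Phi_t(0)=0$.

In case (d), $L$ is the real locus of $z_0^2+\dots+z_n^2=z_{n+1}^2$. After multiplying $z_0,\dots,z_n$ by $i$, we have $Q^n=\pr(\Sigma)$ and $L=\pr(\Lambda)$, where
\[
\Sigma=\{x+iy\in\C^{n+2}:|x|=|y|=1,\ x\cdot y=0\},\qquad \Lambda=\Sigma\cap\{x=e\},\qquad \pr(z)=[z],
\]
and $e$ is the last basis vector. The action $g_r$ makes $\Sigma$ a circle bundle over $Q^n$ with connection form $\lambda$, and $d\lambda=\pr^*\omega$. Let $\Phi_t$ be the flow on $\Sigma$ of the horizontal lift of $X_{H_t}$ plus $(H_t\circ\pr)R$. It commutes with $g_r$, covers $\varphi_t$, and preserves $\lambda$ by Cartan's formula.

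In all cases put $\Phi=\Phi_1$. Call $(z,\theta)\in\Lambda\times\R$ a \emph{chord} if $g_\theta\Phi(z)\in\Lambda$.

\begin{lem}\label{lem:chord}
If $(z,\theta)$ is a chord, then $p=\pr(z)$ lies in $L\cap\varphi^{-1}(L)$. In cases {\rm(a)--(c)}, $p$ determines $\theta$ modulo $\pi$. In case {\rm(d)}, $p$ determines $z$, and determines $\theta$ modulo $2\pi$.
\end{lem}

\begin{proof}
The first claim holds because $\Phi$ covers $\varphi$. In (a)--(c), any other chord over $p$ is $(hz,\theta')$ with $h\in G_0$. Since $h$ commutes with $\Phi$ and preserves $W$, both $g_\theta\Phi(z)$ and $g_{\theta'}\Phi(z)$ lie in $W$. As $W\cap iW=0$, we get $\theta'-\theta\in\pi\Z$. In (d), $\pr$ is injective on $\Lambda$, and $g_s\Lambda$ meets $\Lambda$ only for $s\in2\pi\Z$.
\end{proof}

\section{Generating functions}\label{sec:gf}

\subsection{Subdividing the isotopy}
For a large integer $k$ write
\[
\Phi=\psi_k\cdots\psi_1,\qquad \psi_j=\Phi_{j/k}\Phi_{(j-1)/k}^{-1}.
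\]
As $k\to\infty$, the $\psi_j$ tend to the identity in $C^1$, uniformly in $j$. In cases (a)--(c), homogeneity shows that the maps $\psi_j-\id$ have a common Lipschitz constant $\eta=\eta(k)\to0$ on all of $\C^N$.

Consider one step
\[
z'=x'+iy'=g_r\psi_j(z)
\]
as a function of $(z,r)$, $z\ne0$. It pulls $\lambda$ back to $\lambda+\frac12|z|^2dr$. Since $\lambda=y\cdot dx-\frac12d(x\cdot y)$, this says
\begin{equation}\label{eq:dS}
dS=y'\cdot dx'-y\cdot dx-\tfrac12|z|^2\,dr,\qquad\text{where } S=\tfrac12(x'\cdot y'-x\cdot y).
\end{equation}
If $k$ steps $z_j\mapsto z_j'$ with the same angle $r$ fit together, meaning that $z_{j+1}=z_j'$ for all $j<k$, then
\begin{equation}\label{eq:chain}
z_k'=g_{kr}\Phi(z_1).
\end{equation}

\subsection{The unperturbed function}
If $\psi_j=\id$ and $0<r<\pi$, then $x'=x\cos r+y\sin r$, and $S$ equals
\[
S^0_r(x,x')=\frac{(|x|^2+|x'|^2)\cos r-2x\cdot x'}{2\sin r}.
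\]
For $\xi=(x_1,\dots,x_{k-1})\in(\R^N)^{k-1}$ and $x_0=x_k=0$, put $F_r^0(\xi)=\sum_{j=1}^kS_r^0(x_{j-1},x_j)$. This quadratic form has eigenvectors $x_j=\sin(jl\pi/k)\,v$, $v\in\R^N$. Its eigenvalues are
\begin{equation}\label{eq:eig}
\frac{\cos r-\cos(l\pi/k)}{\sin r},\qquad l=1,\dots,k-1,
\end{equation}
each with multiplicity $N$.

\subsection{The function $\rho$ in cases (a)--(c)}
After a unitary change of coordinates we may assume $W=\{x=0\}$. Let $X$ be the unit sphere of $(\R^N)^{k-1}$.

\begin{prop}\label{prop:rho}
For large $k$ there is an even continuous function $\rho$ on $X$, of class $C^1$ on $\rho^{-1}(I)$, with the following properties for every $r\in I$.
\begin{enumerate}
\item[(i)] There is an odd continuous map $K_r\to\Lambda$ such that $(z,kr)$ is a chord for every $z$ in its image.
\item[(ii)] There are linear subspaces $V_\pm$ with $X\cap V_-\subset X_r$ and $X_r\cap V_+=\emptyset$. Both $\dim V_-$ and $\codim V_+$ equal $Nkr/\pi+o(k)$, uniformly in $r$.
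\end{enumerate}
\end{prop}

\begin{proof}
Let $r\in\bar I$. The map $z\mapsto(x,x')$ differs from a linear isomorphism, with uniformly bounded inverse, by a map with Lipschitz constant $\eta$. For large $k$ it is therefore a homeomorphism of $\R^{2N}$. Its inverse is odd, homogeneous, smooth in $(r,x,x')$ for $(x,x')\ne0$, and within $O(\eta)|(x,x')|$ of the linear inverse.

So $S$ becomes a function $S_{j,r}(x,x')$. It is even and homogeneous of degree $2$, hence $C^1$ in $(r,x,x')$ also at $(x,x')=0$. With $x_0=x_k=0$ put
\[
F_r(\xi)=\sum_{j=1}^kS_{j,r}(x_{j-1},x_j).
\]
Let $z_j=x_{j-1}+iy_j\mapsto z_j'=x_j+iy_j'$ be the step determined by $(r,x_{j-1},x_j)$. By \eqref{eq:dS} and the estimate for the inverse,
\[
\partial_{x_j}F_r=y_j'-y_{j+1},\qquad \partial_rF_r=-\tfrac12\sum_j|z_j|^2,\qquad |F_r-F_r^0|\le C\eta|\xi|^2,
\]
with $C$ independent of $k$. In particular $\partial_rF_r<0$ on $X$.

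Let $\rho(\xi)$ be the least $r\in\bar I$ with $F_r(\xi)\le0$, or $\pi/2$ if there is none. Then $\rho$ is even and continuous, and $X_r=X\cap\{F_r\le0\}$ for $r\in I$. On $\rho^{-1}(I)$ it solves $F_{\rho(\xi)}(\xi)=0$, so it is $C^1$ there.

(i) At $\xi\in K_r$, the derivative of $F_r$ vanishes along $X$. It also vanishes radially, because $F_r(\xi)=0$. Thus $y_j'=y_{j+1}$ for all $j<k$, and the steps fit together. Both $z_1$ and $z_k'$ lie in $W$, and $z_1\ne0$ since $\xi\ne0$. Rescale $z_1$ to lie in $\Lambda$ and apply \eqref{eq:chain}.

(ii) Let $V_-$ be the sum of the eigenspaces of $F^0_r$ with eigenvalue $\le-C\eta$, and $V_+$ the sum of those with eigenvalue $>C\eta$. Their dimensions are read off from \eqref{eq:eig}, since $\eta\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The projective spaces}
Fix $a<b$ in $I$. By Proposition~\ref{prop:rho}(ii), $X_r$ contains the unit sphere of $V_-$ and projects to $V_+^\perp\setminus\{0\}$. Hence
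\[
\gamma(X_r)=Nkr/\pi+o(k).
\]
By Proposition~\ref{prop:rho}(i) and Lemma~\ref{lem:chord}, $\rho$ has at most $m(k(b-a)/\pi+1)$ critical values in $[a,b]$. Moreover each $K_r$ has an odd map to a finite union of disjoint great $(\kappa-1)$-spheres, so $\gamma(K_r)\le\kappa$. Now (LS) gives
\[
\frac{Nk(b-a)}\pi+o(k)\le\kappa m\Big(\frac{k(b-a)}\pi+1\Big).
\]
Letting $k\to\infty$, we obtain $m\ge N/\kappa=n+1$. This proves (a), (b) and (c).\qed

\subsection{The quadric}
The chord angles $\theta$ form a countable set. Choose $a<b$ in $I$ that are not of the form $\theta/k$ for any chord angle $\theta$ and any $k$. Then fix
\[
0<\eps<\min\{\pi/30,\ (b-a)/4\}\qquad\text{with}\qquad a\pm\eps,\ b\pm\eps\in I\setminus\pi\mathbb Q .
\]
Let $Y=S^{n+1}\subset\R^{n+2}$ with its round distance.

\medskip\noindent\textbf{Step 1. The function $\rho$.}
Consider the map
\[
\Sigma\times[\pi/6,5\pi/6]\to Y\times Y,\qquad (z,r)\mapsto(x,x').
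\]
If $\psi_j=\id$, it is a diffeomorphism onto $\{\pi/6\le\dist\le5\pi/6\}$ and $\dist(x,x')=r$. So for large $k$ it is an embedding, and $|\dist(x,x')-r|\le\eps$.

The image contains the connected set $\mathcal A=\{\pi/5\le\dist\le4\pi/5\}$. Indeed, the image of the boundary misses $\mathcal A$, so the image meets $\mathcal A$ in a nonempty open and closed subset. Thus $(x,x')\in\mathcal A$ smoothly determines the unit vectors $y,y'$ and the angle $r=r_j(x,x')$. On $\Sigma$ we have $S=0$ and $|z|^2=2$, so \eqref{eq:dS} becomes
\begin{equation}\label{eq:dr}
dr_j=y'\cdot dx'-y\cdot dx .
\end{equation}

Put $\delta_j=\min\{(r_j-\pi/4)_+,\ \pi/2\}$ on $\mathcal A$. This function is $0$ near $\dist=\pi/5$ and $\pi/2$ near $\dist=4\pi/5$. Extend it to $Y\times Y$ by these constants. For $\xi=(x_1,\dots,x_{k-1})\in X=Y^{k-1}$ and $x_0=x_k=e$, define
\[
E(\xi)=\sum_{j=1}^k\delta_j(x_{j-1},x_j)^k,\qquad \rho=\frac\pi4+\Big(\frac Ek\Big)^{1/k}.
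\]
Let $E^0,\rho^0$ be the same functions for $\psi_j=\id$, and let $X^0_c=\{\rho^0\le c\}$. Each $\delta_j$ is within $\eps$ of its unperturbed version, so Minkowski's inequality gives
\begin{equation}\label{eq:close}
|\rho-\rho^0|\le\eps .
\end{equation}

On $\rho^{-1}(I)$ we have $E>0$ and $\delta_j\le k^{1/k}(\rho-\pi/4)<\pi/2$. The upper cut-off is therefore inactive there, and $E$ and $\rho$ are of class $C^{k-1}$. They have the same critical points, with the same indices and nullities.

\medskip\noindent\textbf{Step 2. Critical points.}
By \eqref{eq:dr}, a point $\xi\in\rho^{-1}(I)$ is critical exactly when
\begin{equation}\label{eq:crit}
\delta_j^{k-1}y_j'=\delta_{j+1}^{k-1}y_{j+1},\qquad j=1,\dots,k-1,
\end{equation}
where terms with $\delta_j=0$ are read as zero. Taking norms shows that the $\delta_j$ are all equal, hence positive. So every $r_j$ equals $r=\rho(\xi)$, the function $\rho$ is smooth near $\xi$, and $y_j'=y_{j+1}$.

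Thus the steps fit together, and $(z_1,kr)$ is a chord, which determines $\xi$. By Lemma~\ref{lem:chord}, $a$ and $b$ are regular values and
\begin{equation}\label{eq:upper}
\sharp\{\text{critical points in }\rho^{-1}[a,b]\}\le m\Big(\frac{k(b-a)}{2\pi}+1\Big).
\end{equation}

\emph{Each of these points has nullity at most $n$.} To see this, let a dot denote the derivative along a vector $\dot\xi$ in the kernel of the Hessian. Then $\dot\xi$ solves the linearization of \eqref{eq:crit}. Since $\dot y_j'$ and $\dot y_{j+1}$ are orthogonal to $y_j'=y_{j+1}$, the linearized equation splits into
\[
\dot r_j=\dot r_{j+1},\qquad \dot y_j'=\dot y_{j+1}.
\]
By \eqref{eq:dr}, the sum $\sum_j\dot r_j$ telescopes to $y_k'\cdot\dot x_k-y_1\cdot\dot x_0=0$. So all $\dot r_j$ vanish, and $\dot z_{j+1}=D(g_r\psi_j)\dot z_j$. Hence $\dot\xi$ is determined by $\dot z_1\in T_{z_1}\Lambda$, a space of dimension $n$.

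By (GM), each critical point has $C_q\ne0$ for at most one multiple $q$ of $n$.

\medskip\noindent\textbf{Step 3. The round case.}
By Step 2, the critical points of $\rho^0$ with value $r\in I$ are the regular polygons
\[
x_j=e\cos jr+y\sin jr,\qquad e+iy\in\Lambda,\quad r=2\pi l/k,\quad l\in\Z.
\]
For each such $l$ they form an $n$-sphere. Near one of them use the coordinates
\[
x_j=\sqrt{1-|v_j|^2}\,\big(e\cos(jr+t_j)+y\sin(jr+t_j)\big)+v_j,\qquad v_j\in\{e,y\}^\perp\cong\R^n,
\]
with $t_0=t_k=0$ and $v_0=v_k=0$. Expanding $\cos\dist(x_{j-1},x_j)=x_{j-1}\cdot x_j$ to second order gives
\[
\dist(x_{j-1},x_j)=r+t_j-t_{j-1}+S^0_r(v_{j-1},v_j)+\cdots .
\]
With $\chi(s)=(s-\pi/4)^k$ it follows that, up to terms of third order,
\[
E^0=k\chi(r)+\tfrac12\chi''(r)\sum_j(t_j-t_{j-1})^2+\chi'(r)F_r^0(v_1,\dots,v_{k-1}).
\]
Here $\chi'(r),\chi''(r)>0$. By \eqref{eq:eig}, with $n$ in place of $N$, the index is $(2l-1)n$ and the nullity is $n$. So the critical sphere is nondegenerate.

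By (M), crossing the level $2\pi l/k$ contributes one copy of $\Z_2$ in each of the degrees $(2l-1)n$ and $2ln$. As $l$ varies, these degrees are distinct multiples of $n\ge2$, so all connecting homomorphisms vanish. Thus, for regular values $c<c'$ in $I$, the group $H_*(X^0_{c'},X^0_c)$ is the direct sum of the contributions of the levels between $c$ and $c'$.

\medskip\noindent\textbf{Step 4. The count.}
Let $a+\eps<2\pi l/k<b-\eps$, and let $q$ be $(2l-1)n$ or $2ln$. By Step 3,
\[
H_q(X^0_{b-\eps},X^0_{a-\eps})\ne0,\qquad H_{q+1}(X^0_{b+\eps},X^0_{b-\eps})=0,\qquad H_q(X^0_{a+\eps},X^0_{a-\eps})=0 .
\]
The exact sequences of triples show that
\[
H_q(X^0_{b-\eps},X^0_{a-\eps})\longrightarrow H_q(X^0_{b+\eps},X^0_{a+\eps})
\]
is injective. By \eqref{eq:close} this map factors through $H_q(X_b,X_a)$, which is therefore nonzero.

By (M) and Step 2, each such $q$ requires its own critical point of $\rho$ in $\rho^{-1}[a,b]$. With \eqref{eq:upper} we get
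\[
2\Big(\frac{k(b-a-2\eps)}{2\pi}-1\Big)\le m\Big(\frac{k(b-a)}{2\pi}+1\Big).
\]
Letting $k\to\infty$ gives $m\ge2-4\eps/(b-a)>1$. This proves (d) and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:clif}}\label{sec:clif}

We need one more classical fact \cite[Chapter II]{Ch}. In the setting of Section~\ref{sec:pre}, suppose $f^{-1}(I)$ contains finitely many critical points. For $0\ne\alpha\in H^q(X)$ put $c(\alpha)=\inf\{c:\alpha|_{X_c}\ne0\}$.
\begin{enumerate}
\item[(LS$'$)] If $c(\alpha)\in I$, then some critical point at level $c(\alpha)$ has $C_q\ne0$. Moreover $c(\alpha\cup\beta)>c(\alpha)$ whenever $\deg\beta>0$ and $\alpha\cup\beta\ne0$.
\end{enumerate}
Let $L$ be the Clifford torus, and suppose that $L\cap\varphi^{-1}(L)$ has at most one point.

\medskip\noindent\textbf{Step 1. A family of generating functions.}
Let $\Phi_t$ be the lift of $\varphi_t\times\id$ in case (b). Since $\Phi$ covers $\varphi\times\id$, for $w\ne0$ we can write
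\[
\Phi(w,\bar w)=(\bar\mu\Psi(w),\ \mu\bar w),\qquad |\mu|=1,
\]
where $\mu$ depends on $w$. This defines a smooth lift $\Psi$ of $\varphi$ to $\C^{n+1}\setminus\{0\}$ which commutes with scalars.

Let $T\subset SU(n+1)$ be the diagonal torus. Its inclusion is a pointwise product of $n$ loops in a simply connected group. So there is a smooth homotopy $U_t:T\to SU(n+1)$ with $U_0(\tau)=\id$ and $U_1(\tau)=\tau$.

Apply Section~\ref{sec:gf} to the isotopies $(U_t(\tau)\times\id)\Phi_t$. All estimates are uniform in $\tau\in T$. We obtain functions $F_r(\xi,\tau)$ and $\rho(\xi,\tau)$, and subspaces $V_\pm$ independent of $\tau$. These are invariant under $G_0$, which acts on the $x$-space $iW\cong\C^{n+1}$ by scalars. Thus $\rho$ descends to
\[
X=\C P^K\times T,\qquad K+1=(n+1)(k-1).
\]

\medskip\noindent\textbf{Step 2. Critical points.}
As before, $\partial_\xi F_r=0$ means that the steps fit together. Writing $z_1=(w,\bar w)$, the condition $z_k'\in W$ then reads
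\begin{equation}\label{eq:c1}
\tau\Psi(w)=e^{2ikr}w .
\end{equation}
With the parameter $\tau$, the right side of \eqref{eq:dS} gains the term $-\lambda(\partial_\tau z')\,d\tau$. The steps preserve $\lambda$. So where they fit together, the chain rule sums these terms to $-\lambda(\partial_\tau z_k')\,d\tau$, with $z_1$ and $r$ held fixed.

In the direction $\dot\tau=i\operatorname{diag}(\zeta_\nu)\,\tau$, where $\sum\zeta_\nu=0$, this derivative equals $\frac12\sum_\nu\zeta_\nu|w_\nu|^2$. Hence the critical points of $\rho$ at a level $r\in I$ satisfy \eqref{eq:c1} and
\begin{equation}\label{eq:c2}
|w_0|=\dots=|w_n| .
\end{equation}
In particular $[w]\in L\cap\varphi^{-1}(L)$, so there is at most one possibility for $[w]$. Given $r$, equation \eqref{eq:c1} determines $\tau$. Since $\det\tau=1$, it also determines $r$ modulo $h=\pi/((n+1)k)$. So each level in $I$ contains at most one critical point, and the critical values lie in $r_0+h\Z$ for some $r_0\in[0,h)$.

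At a critical point all $z_j$ are nonzero, so $F_r$ is smooth nearby. The formula for $\partial_\tau F_r$ holds nearby up to an error $O(|\partial_\xi F_r|)$. Therefore a vector in the kernel of the Hessian of $F_r$ is determined by a solution $(\dot w,\dot\tau)$ of the linearizations of \eqref{eq:c1} and \eqref{eq:c2}.

The first equation determines $\dot\tau$ from $\dot w$, because no coordinate of $w$ vanishes. The second confines $\dot w$ to a real subspace of dimension $n+2$. The kernel contains the complex line through $\xi$, and the Hessian induced on the quotient by this line is a positive multiple of that of $\rho$. So $\rho$ has nullity at most $n$.

\medskip\noindent\textbf{Step 3. The count.}
Let $u$ generate $H^2(\C P^K)$, and let $\sigma$ be the product of a basis of $H^1(T)$. By Proposition~\ref{prop:rho}(ii), the set $X_r$ contains $\mathbb P(V_-)\times T$ and misses $\mathbb P(V_+)\times T$. So $u^l$ and $u^l\sigma$ are nonzero on $X_r$ for $l<\dim_\C V_-$, and vanish on $X_r$ for $l\ge\codim_\C V_+$. Both bounds equal $r/h+o(k)$.

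Fix $a<b$ in $I$ and let $l$ range over the integers with $lh\in[a,b]$. Their number grows linearly in $k$. By (LS$'$),
\[
c(u^l)=r_0+A_lh,\qquad c(u^l\sigma)=r_0+B_lh,
\]
where $A_l$ and $B_l$ are strictly increasing sequences of integers with
\[
A_l=l+o(k),\qquad B_l=l+o(k),\qquad B_l\ge A_l+n .
\]
The sequence $A_l$ skips only $o(k)$ integers. So for all but $o(k)$ values of $l$ we have both $A_{l+n}=A_l+n$ and $B_l=A_{l'}$ for some $l'$. For such an $l$ we get $A_{l'}\ge A_{l+n}$, hence $l'\ge l+n$.

The unique critical point at the level $c(u^l\sigma)=c(u^{l'})$ then has nonzero critical groups in the degrees $2l+n$ and $2l'$. These differ by at least $n$, which contradicts (GM).\qed

\section{Concluding remarks}

The bounds in Theorem~\ref{thm:main} are sharp, because each $L$ carries a Morse function with that many critical points. Theorem~\ref{thm:clif} is sharp for $n=2$ by \cite{Go2}. Our proofs rely on the explicit models of Section~\ref{sec:lift}. They do not recover the Ljusternik--Schnirelman inequalities of \cite{Go1} for general monotone Lagrangians.

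\begin{thebibliography}{GM2}
\bibitem[AAC]{AAC} H. Alizadeh, M. S. Atallah and D. Cant, \emph{Lagrangian intersections and the spectral norm in convex-at-infinity symplectic manifolds}, arXiv:2312.14752.
\bibitem[Al1]{Al1} S. Allais, \emph{On periodic points of Hamiltonian diffeomorphisms of $\C P^d$ via generating functions}, arXiv:2004.02165.
\bibitem[Al2]{Al2} S. Allais, \emph{Morse estimates for translated points on unit tangent bundles}, arXiv:2205.13946.
\bibitem[Bo]{Bo} R. Bott, \emph{Nondegenerate critical manifolds}, Ann. of Math. 60 (1954), 248--261.
\bibitem[Ch]{Ch} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.
\bibitem[CJ]{CJ} K.-C. Chang and M.-Y. Jiang, \emph{The Lagrange intersections for $(\C P^n,\R P^n)$}, Manuscripta Math. 68 (1990), 89--100.
\bibitem[Cha]{Cha} M. Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris S\'er. I 298 (1984), 293--296.
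\bibitem[Fl]{Fl} A. Floer, \emph{Cuplength estimates on Lagrangian intersections}, Comm. Pure Appl. Math. 42 (1989), 335--356.
\bibitem[Fo]{Fo} B. Fortune, \emph{A symplectic fixed point theorem for $\C P^n$}, Invent. Math. 81 (1985), 29--46.
\bibitem[FW]{FW} B. Fortune and A. Weinstein, \emph{A symplectic fixed point theorem for complex projective spaces}, Bull. Amer. Math. Soc. 12 (1985), 128--130.
\bibitem[Fr]{Fr} U. Frauenfelder, \emph{The Arnold--Givental conjecture and moment Floer homology}, Int. Math. Res. Not. 2004, no. 42, 2179--2269.
\bibitem[Gi1]{Gi1} A. Givental, \emph{Nonlinear generalization of the Maslov index}, Adv. Soviet Math. 1 (1990), 71--103.
\bibitem[Gi2]{Gi2} A. Givental, \emph{A symplectic fixed point theorem for toric manifolds}, The Floer Memorial Volume, Birkh\"auser, 1995, 445--481.
\bibitem[Go1]{Go1} W. Gong, \emph{Lagrangian intersections and a conjecture of Arnol'd}, arXiv:2111.15442.
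\bibitem[Go2]{Go2} W. Gong, \emph{Two degenerate intersections of Clifford tori in $S^2\times S^2$ and $\C P^2$}, arXiv:2610.02965.
\bibitem[GM1]{GM1} D. Gromoll and W. Meyer, \emph{On differentiable functions with isolated critical points}, Topology 8 (1969), 361--369.
\bibitem[GM2]{GM2} D. Gromoll and W. Meyer, \emph{Periodic geodesics on compact Riemannian manifolds}, J. Differential Geom. 3 (1969), 493--510.
\bibitem[Ho]{Ho} H. Hofer, \emph{Lusternik--Schnirelman theory for Lagrangian intersections}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 465--499.
\bibitem[KS]{KS} A. Kislev and E. Shelukhin, \emph{Bounds on spectral norms and barcodes}, Geom. Topol. 25 (2021), 3257--3350.
\bibitem[MW]{MW} J. Mawhin and M. Willem, \emph{Critical Point Theory and Hamiltonian Systems}, Springer, 1989.
\bibitem[Mi]{Mi} J. Milnor, \emph{Morse Theory}, Princeton University Press, 1963.
\bibitem[Ra]{Ra} P. Rabinowitz, \emph{Minimax Methods in Critical Point Theory with Applications to Differential Equations}, CBMS 65, Amer. Math. Soc., 1986.
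\bibitem[Ta]{Ta} D. Tamarkin, \emph{Microlocal condition for non-displaceability}, arXiv:0809.1584.
\bibitem[Th]{Th} D. Th\'eret, \emph{Rotation numbers of Hamiltonian isotopies in complex projective spaces}, Duke Math. J. 94 (1998), 13--27.
\end{thebibliography}

\end{document}
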